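\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\newcommand{\fixed}{\mathcal F_\de}
\newcommand{\intI}{\int_{\Sph^4_+}}
\newcommand{\intB}{\int_{\Sph^3}}
\newcommand{\scal}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetric $Q$ and $T$ curvatures: a short proof]{A short proof of the
existence of conformal metrics on the half sphere with symmetric $Q$ and $T$
curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

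\begin{abstract}
Cruz-Bl\'azquez and DeLaTorre showed that two non-negative symmetric functions,
not both zero and vanishing at the boundary points fixed by the symmetry group,
are the $Q$ and $T$ curvatures of a conformal metric on $\Sph^4_+$ with minimal
boundary. We give a short proof of their theorem. Two applications of Jensen's
inequality produce a weighted Moser--Trudinger inequality with a subcritical
constant, in the interior and on the boundary at once. The energy is then
coercive on the Gauss--Bonnet--Chern constraint, and a minimizer solves the
problem. Neither sharp inequalities nor an analysis of concentration are needed.
\end{abstract}

\maketitle

\section{Introduction}

Nirenberg's problem consists in describing the functions $K$ on $\Sph^2$ for which
\[
-\Delta u+1=Ke^{2u}
\]
can be solved, that is, the Gaussian curvatures of the metrics conformal to the
round one. The conformal group prevents the associated energy from being coercive,
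and Moser \cite{moser} discovered that coercivity is restored among antipodally
symmetric functions. On the disk one may prescribe the geodesic curvature of the
boundary as well. For symmetric data, this was done in \cite{CR} and \cite{BLS}.

\medskip

In dimension four, these two curvatures are replaced by Branson's $Q$ curvature
\cite{branson} and the $T$ curvature of Chang and Qing \cite{CQ}. Consider the
hemisphere $\Sph^4_+=\{x\in\R^5:|x|=1,\ x_5\geq0\}$ with its round metric $g$,
its boundary $\Sph^3$ and its outer normal $\nu$. The metric $e^{2u}g$ has
curvatures $Q$ and $T$ and minimal boundary exactly when
\begin{equation}\label{problem}\tag{QT}
\left\{\begin{array}{rll}
\Delta^2u-2\Delta u+6&=2Qe^{4u}&\text{in }\Sph^4_+,\\[0.5ex]
-\de_\nu\Delta u&=2Te^{3u}&\text{on }\Sph^3,\\[0.5ex]
\de_\nu u&=0&\text{on }\Sph^3.
\end{array}\right.
\end{equation}
Every solution satisfies the Gauss--Bonnet--Chern identity
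\begin{equation}\label{GBC}
\intI Qe^{4u}+\intB Te^{3u}=4\pi^2.
\end{equation}
The value $4\pi^2$ is critical, and it is excluded from the general theory in
\cite{ndiaye08,ndiaye09}. Obstructions of Kazdan--Warner type for \eqref{problem}
are given in \cite{CD2}. In the conformally equivalent setting of the ball, the
case $Q=0$, $T>0$ is treated in \cite{HNSW} under Morse-theoretic hypotheses, and
constant curvatures are studied in \cite{SWZ}.

\medskip

Here we are concerned with symmetric data. Let $\mathcal G$ be any group of
isometries of $\Sph^4_+$, and put
\[
\fixed=\{x\in\Sph^3:\ \varphi(x)=x\ \text{ for all }\varphi\in\mathcal G\},
\]
a set which may be empty. Our purpose is to give a simple proof of the following
result of Cruz-Bl\'azquez and DeLaTorre \cite[Theorem 1.1]{CD}.

\begin{theorem}\label{main}
Suppose that $Q\in C^2(\Sph^4_+)$ and $T\in C^2(\Sph^3)$ are non-negative,
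$\mathcal G$-invariant and zero on $\fixed$, and that at least one of them is
positive somewhere. Then \eqref{problem} has a $\mathcal G$-invariant solution
$u\in C^4(\Sph^4_+)$.
\end{theorem}

The only earlier proof we know of is the one in \cite{CD}. It treats the interior
mass $\beta=\intI Qe^{4u}$ as a second unknown, and bounds the energy from below
by means of Beckner's sharp inequality \cite{beckner} and a sharp trace inequality.
Minimizing sequences are then sorted according to where their mass lies in a
covering of $\Sph^4_+$. Mass near $\fixed$ is ruled out with the sharp
inequalities, while mass elsewhere is handled with three localized inequalities in
the style of \cite{aubin,chenli}. Lastly, the limiting problems $\beta=0$ and
$\beta=4\pi^2$ are solved and used to exclude these two values.

\medskip

We replace all these steps with one estimate. For $(f,n)=(Q,4)$ or $(T,3)$, and for
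symmetric $u$ extended evenly to $\Sph^4$, we prove that
\begin{equation}\label{intro-MT}
\log\int_{\Sph^n}fe^{n(u-\bar u)}\leq
\frac{n}{18\pi^2}\intI\big((\Delta u)^2+2|\nabla u|^2\big)+C .
\end{equation}
The critical constant is $\frac{n}{16\pi^2}$, so \eqref{intro-MT} gives coercivity
whether or not there are fixed points. The reason for the gain is that $f(x)$ is
bounded by a multiple of the distance from $x$ to one of its symmetric images.
This distance cancels one power of the singularity that appears when a symmetric
logarithmic potential is exponentiated (Lemma~\ref{lem:key}). The proof of
\eqref{intro-MT} starts from the explicit Green function and does not rely on any
Moser--Trudinger inequality with a specified constant. Besides standard Sobolev
theory, we quote only Trudinger's embedding, to see that the energy is well
defined and regular, and the linear theory of the Neumann problem. On the other
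hand, we do use that $Q$ and $T$ are Lipschitz, and we do not recover the sharp
inequalities of \cite{CD}, which have their own interest.

\medskip

Several ideas are borrowed. Applying Jensen's inequality to a logarithmic
potential is the method of Brezis and Merle \cite{BM}. Uniform exponential
integrability of invariant potentials is what Tian's $\alpha$-invariant measures
\cite{tian}, and the passage from there to a Moser--Trudinger inequality is the
duality argument of Berman \cite{berman} (see also \cite{BB}). That a vanishing
weight can help to improve the constant is familiar from singular Liouville
equations, see \cite{MR}. The even reflection is used in \cite{CD}, and our energy
is the one written in \cite{CD2}. Restricting it to \eqref{GBC} is an implicit
version of the formulation of Battaglia and L\'opez-Soriano \cite{BLS} on surfaces,
who suggested that their strategy could be useful for $Q$ and $T$ curvatures. Our
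contribution is the pointwise bound \eqref{pointwise}, together with the
observation that it reduces Theorem~\ref{main} to these simple tools.

\section{Notation and preliminaries}

\subsection{Notation}
We work on the whole sphere $\Sph^4\subset\R^5$, whose equator is $\Sph^3$.
The letter $n$ always stands for $3$ or $4$, and $|x-y|$ is the Euclidean
distance. Integrals with no measure displayed are taken with respect to the round
volume, so that $|\Sph^4|=8\pi^2/3$ and $|\Sph^3|=2\pi^2$. The mean of $u$ over
$\Sph^4$ is written $\bar u$. Constants denoted by $C$ may differ between
occurrences.

The elements of $\mathcal G$ are orthogonal maps of $\R^5$ that preserve $x_5$.
Let $\Gamma$ be the group generated by $\mathcal G$ and the reflection
$x_5\mapsto-x_5$. It preserves $\Sph^3$, and \emph{its set of fixed points in
$\Sph^4$ is exactly $\fixed$}. From now on, invariant means $\Gamma$-invariant.
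We extend $Q$ evenly to $\Sph^4$, so that $Q$ and $T$ are invariant Lipschitz
functions on $\Sph^4$ and $\Sph^3$, respectively.

\subsection{Functional spaces}
For $u,v\in H^2(\Sph^4)$, let
\[
\scal{u,v}=\frac12\int_{\Sph^4}\big(\Delta u\,\Delta v+2\nabla u\cdot\nabla v\big).
\]
An expansion in spherical harmonics shows that $\scal{u,v}+\bar u\bar v$ is an
equivalent scalar product on $H^2(\Sph^4)$, and $\Gamma$ preserves it. We call
$H^2_\Gamma$ the closed subspace of invariant functions. The functions in
$H^2(\Sph^4)$ that are even in $x_5$ are precisely the even extensions of the
elements of
\[
H^2_\de=\{u\in H^2(\Sph^4_+):\ \de_\nu u=0\text{ on }\Sph^3\}.
\]

\begin{lemma}\label{lem:trudinger}
If $u\in H^2(\Sph^4)$ and $k\in\R$, then $e^{ku}\in H^1(\Sph^4)$. If
$f\in L^\infty(\Sph^n)$, the functional $u\mapsto\int_{\Sph^n}fe^{nu}$ is of class
$C^1$ and weakly sequentially continuous on $H^2(\Sph^4)$.
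\end{lemma}

\begin{proof}
We have $H^2(\Sph^4)\hookrightarrow W^{1,4}(\Sph^4)$, and by Trudinger's embedding
\cite{trudinger}, for each $p>0$ the integral $\int_{\Sph^4}e^{p|u|}$ is bounded on
bounded subsets of $W^{1,4}(\Sph^4)$. Thus, as $u$ ranges over a bounded subset of
$H^2(\Sph^4)$, each $e^{ku}$ is bounded in $H^1(\Sph^4)$ by H\"older's inequality,
and hence in $L^2(\Sph^n)$. The second claim now follows from Taylor's formula,
H\"older's inequality and the compactness of the restriction
$H^2(\Sph^4)\to L^q(\Sph^n)$ for all $q<\infty$.
\end{proof}

\subsection{Functions vanishing at the fixed points}
The hypothesis on $\fixed$ will enter only through the next observation.

\begin{lemma}\label{lem:move}
Let $f:\Sph^n\to\R$ be Lipschitz and zero on $\fixed$. There is $L>0$ such that,
for every $x\in\Sph^n$, some $\varphi\in\Gamma$ satisfies
$f(x)\leq L\,|x-\varphi(x)|$.
\end{lemma}

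\begin{proof}
The $1$-homogeneous extension $\tilde f(z)=|z|f(z/|z|)$, $\tilde f(0)=0$, is
Lipschitz and vanishes at every vector fixed by $\Gamma$. Let $p$ be the point of
least norm in the closed convex hull of the orbit of $x$. Being unique, $p$ is
fixed by $\Gamma$. Therefore
\[
f(x)=\tilde f(x)-\tilde f(p)\leq C|x-p|\leq C\sup_{\varphi\in\Gamma}|x-\varphi(x)|,
\]
and we choose $\varphi$ realizing at least half of the supremum.
\end{proof}

\section{Variational formulation with a natural constraint}

For $u\in H^2(\Sph^4)$ we define
\[
A(u)=\frac12\int_{\Sph^4}Qe^{4u},\qquad B(u)=\intB Te^{3u},
\]
and the energy
\[
I(u)=\scal{u,u}+16\pi^2\bar u-A(u)-\frac43B(u).
\]
We shall minimize $I$ among the invariant functions that satisfy \eqref{GBC},
namely on
\[
\NN=\{u\in H^2_\Gamma:\ A(u)+B(u)=4\pi^2\}.
\]

\begin{proposition}\label{pr:natural}
If $u$ minimizes $I$ on $\NN$, then its restriction to $\Sph^4_+$ belongs to
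$C^4(\Sph^4_+)$ and solves \eqref{problem}.
\end{proposition}

\begin{proof}
Differentiating in the direction of the constant function $1$, we find
\begin{align*}
(A+B)'(u)[1]&=4A(u)+3B(u)=12\pi^2+A(u)>0,\\
I'(u)[1]&=16\pi^2-4A(u)-4B(u)=0.
\end{align*}
By the first line, there is a Lagrange multiplier $\lambda$ with
$I'(u)=\lambda(A+B)'(u)$ on $H^2_\Gamma$. By the second, $\lambda=0$. So the
gradient of $I$ at $u$ in $H^2(\Sph^4)$ is orthogonal to $H^2_\Gamma$. It also
belongs to $H^2_\Gamma$, because $I$, $u$ and the scalar product are invariant.
Hence it vanishes (this is the principle of symmetric criticality \cite{palais}).
Testing with even functions and writing $F=2Qe^{4u}-6$ and $h=2Te^{3u}$, we obtain
the weak form of \eqref{problem}:
\begin{equation}\label{weak}
\intI\big(\Delta u\,\Delta v+2\nabla u\cdot\nabla v\big)=\intI Fv+\intB hv
\qquad\text{for all }v\in H^2_\de .
\end{equation}

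Regularity follows from the classical fact that, for integers $k\geq0$, the map
$z\mapsto((2-\Delta)z,\de_\nu z)$ on $\Sph^4_+$ is an isomorphism from $H^{k+2}$
onto $H^k\times H^{k+1/2}(\Sph^3)$, and from $C^{k+2,1/2}$ onto
$C^{k,1/2}\times C^{k+1,1/2}(\Sph^3)$ (see \cite[Chapter 5]{taylor} and
\cite[Chapter 6]{GT}). By Lemma~\ref{lem:trudinger}, $F\in L^2$ and
$h\in H^{1/2}$, so there is $z\in H^2(\Sph^4_+)$ with
\begin{equation}\label{neumann}
(2-\Delta)z=F,\qquad \de_\nu z=h.
\end{equation}
Green's formula turns \eqref{weak} into $\intI(\Delta u+z)(2-\Delta)v=0$ for all
$v\in H^2_\de$. As $(2-\Delta)H^2_\de=L^2$, we get $-\Delta u=z$. Together with
$\de_\nu u=0$, this gives $u\in H^4(\Sph^4_+)\subset C^{1,1/2}$. Then
$F,h\in C^{1,1/2}$, whence $z\in C^{2,1/2}$ and $u\in C^{4,1/2}$. Finally,
\eqref{neumann} is the first two lines of \eqref{problem}.
\end{proof}

\section{A weighted Moser--Trudinger inequality}

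Throughout this section, $f:\Sph^n\to[0,\infty)$ is an invariant Lipschitz function
that vanishes on $\fixed$. To a probability measure $\mu$ with bounded density on
$\Sph^n$ we associate the potential
\[
w(x)=\int\log\frac{2}{|x-y|}\,d\mu(y)\geq0,\qquad x\in\Sph^4 .
\]
We begin by recalling that its kernel is, up to normalization, the Green function
of $\Delta^2-2\Delta$.

\begin{lemma}\label{lem:green}
We have $w\in C^2(\Sph^4)$, and
\begin{equation}\label{green}
\int v\,d\mu=\bar v+\frac1{4\pi^2}\scal{w,v}\qquad\text{for all }v\in C^2(\Sph^4).
\end{equation}
\end{lemma}

\begin{proof}
The kernel and its first two derivatives are $O(|x-y|^{-2})$, and
$\int_{|x-y|<\e}|x-y|^{-2}d\mu(y)=O(\e^{n-2})$ uniformly in $x$. Hence
$w\in C^2(\Sph^4)$.

Fix $y$, and set $\ell_y(x)=\log\frac2{|x-y|}$ and $t=x\cdot y$, so that
$|x-y|^2=2(1-t)$. On functions of $t$ one has $\Delta=(1-t^2)\de_t^2-4t\,\de_t$,
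which gives, for $x\neq y$,
\[
-\Delta\ell_y=\frac1{1-t}-\frac32,\qquad (2-\Delta)\frac1{1-t}=0 .
\]
As $\e\to0$, the flux of $-\nabla\ell_y$ out of the geodesic ball $B_\e(y)$ tends
to $0$, while that of $-\nabla\frac1{1-t}=-\nabla\frac{2}{|x-y|^2}$ tends to
$4|\Sph^3|=8\pi^2$. Thus $(\Delta^2-2\Delta)\ell_y=8\pi^2\delta_y-3$ in the sense
of distributions. In other words, for smooth $v$,
\[
\int_{\Sph^4}\ell_y\,(\Delta^2-2\Delta)v=8\pi^2\big(v(y)-\bar v\big).
\]
Integration against $d\mu(y)$ turns the left-hand side into $2\scal{w,v}$. This
proves \eqref{green} for smooth $v$, and the general case follows by density.
\end{proof}

The next lemma is the heart of the proof. Without symmetry, such a bound would in
general require $a<n$.

\begin{lemma}\label{lem:key}
Let $2\leq a<n+1$. If $\mu$ is invariant, then
\[
\int_{\Sph^n}fe^{aw}\leq C,
\]
where $C$ does not depend on $\mu$.
\end{lemma}

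\begin{proof}
Fix $x\in\Sph^n$, take $\varphi$ from Lemma~\ref{lem:move} and let $x'=\varphi(x)$.
Since $\mu$ is invariant, $w(x)=\frac12\big(w(x)+w(x')\big)$, and Jensen's
inequality yields
\[
e^{aw(x)}\leq2^a\int\big(|x-y|\,|x'-y|\big)^{-a/2}\,d\mu(y).
\]
Given $y\neq x,x'$, call $r$ the smaller and $R$ the larger of $|x-y|$ and
$|x'-y|$. Then $f(x)\leq L|x-x'|\leq2LR$. As $a\geq2$,
\[
f(x)\,(rR)^{-a/2}\leq2L\,r^{-a/2}R^{1-a/2}\leq2L\,r^{1-a}
\leq2L\big(|x-y|^{1-a}+|x'-y|^{1-a}\big).
\]
By invariance again, the last two terms have the same integral with respect to
$\mu$. We arrive at a bound in which $\varphi$ no longer appears:
\begin{equation}\label{pointwise}
f(x)\,e^{aw(x)}\leq2^{a+2}L\int|x-y|^{1-a}\,d\mu(y).
\end{equation}
It remains to integrate in $x$. Indeed, $\int_{\Sph^n}|x-y|^{1-a}dx$ is independent
of $y\in\Sph^n$, and it is finite because $a-1<n$.
\end{proof}

\begin{proposition}\label{pr:MT}
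There is $C>0$ such that, for all $u\in H^2_\Gamma$,
\begin{equation}\label{MT}
\int_{\Sph^n}fe^{nu}\leq C\exp\Big(n\bar u+\frac{n}{18\pi^2}\scal{u,u}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $f\not\equiv0$. The partial sums of the expansion of $u$ in
spherical harmonics are invariant, so by Lemma~\ref{lem:trudinger} we may also
assume that $u$ is smooth. Choose
\[
Z=\int_{\Sph^n}fe^{nu},\qquad d\mu=\frac{fe^{nu}}{Z}\,dx,\qquad
a=\frac{9n}8\in[2,n+1).
\]
By Lemma~\ref{lem:key} and Jensen's inequality,
\[
C\geq\int_{\Sph^n}fe^{aw}=Z\int e^{aw-nu}\,d\mu\geq Z\exp\int(aw-nu)\,d\mu .
\]
We take logarithms, apply \eqref{green} to $v=nu-aw$, and use that $\bar w\geq0$:
\[
\log Z\leq\log C+n\bar u+\frac1{4\pi^2}\scal{w,nu-aw}.
\]
Completing the square,
$\scal{w,nu-aw}\leq\frac{n^2}{4a}\scal{u,u}=\frac{2n}9\scal{u,u}$, and \eqref{MT}
follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

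The set $\NN$ contains a constant, because $A(c)+B(c)=e^{4c}A(0)+e^{3c}B(0)$ takes
every positive value as $c$ runs over $\R$. For $u\in\NN$, put
\[
s(u)=\bar u+\frac1{18\pi^2}\scal{u,u}.
\]
Proposition~\ref{pr:MT}, applied to $(f,n)=(Q,4)$ and $(T,3)$, gives
\[
4\pi^2=A(u)+B(u)\leq C\big(e^{4s(u)}+e^{3s(u)}\big),
\]
so $s$ is bounded from below on $\NN$. Moreover, on $\NN$ we have
$A+\frac43B=\frac{16\pi^2}3-\frac13A\leq\frac{16\pi^2}3$, and therefore
\[
I(u)\geq\frac19\scal{u,u}+16\pi^2s(u)-\frac{16\pi^2}3 .
\]
It follows that $I$ is bounded from below on $\NN$, and that $\scal{u_k,u_k}$ and
$s(u_k)$ are bounded along a minimizing sequence $(u_k)$. Then $\bar u_k$ is
bounded too, and a subsequence of $(u_k)$ converges weakly to some
$u\in H^2_\Gamma$. By Lemma~\ref{lem:trudinger} and the weak lower semicontinuity
of the quadratic term, $u\in\NN$ and $I(u)=\inf_\NN I$. By
Proposition~\ref{pr:natural}, $u$ is the desired solution. \qed

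\begin{remark}
The same proof allows some changes of sign. Let $Q$ and $T$ be $C^2$,
$\mathcal G$-invariant and non-positive on $\fixed$. Then \eqref{problem} is
solvable in each of the following cases:
\begin{enumerate}
\item[(a)] $Q\geq0$ and $Q\not\equiv0$;
\item[(b)] one of $Q$, $T$ is identically zero, and the other is positive
somewhere.
\end{enumerate}
Indeed, Proposition~\ref{pr:MT} applies to the positive parts of $Q$ and $T$, and
otherwise the signs were used only to know that $A\geq0$ on $\NN$ and that
$\NN\neq\emptyset$. The first property is clear in both cases. In case (a), $\NN$
still contains a constant. In case (b), let $f$ be the non-zero curvature.
Averaging a bump function over the closure of $\Gamma$, we get a smooth invariant
$\psi\geq0$ on $\Sph^4$ that vanishes on $\{f\leq0\}$ and is positive at some point
of $\{f>0\}$. For large $k$ we have $\int_{\Sph^n}fe^{nk\psi}>0$, and so
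$k\psi+c\in\NN$ for a suitable $c\in\R$. Case (b) contains the existence statements
of \cite[Theorems 5.2 and 5.4]{CD}, and case (a) is a four-dimensional counterpart
of \cite[Theorem 1.1]{BLS}.
\end{remark}

\end{document}
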